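\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Om}{\mathcal{X}\times\mathcal{Y}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hI}{\widehat{I}}
\newcommand{\cqfd}{\hfill$\Box$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Optimality of the mutual information test]{Bahadur optimality of the semiparametric mutual information test: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keziou and Regnault introduced independence tests based on dual estimates of $\varphi$-mutual informations. Their main theorem states that the Kullback-Leibler test is the most efficient of them in Bahadur's sense. We give a short proof which uses no large deviation principle. Conditionally on one of the two samples, the exponential of the Kullback-Leibler criterion is a product of independent factors, and the inequality $t\le e^{t-1}$ bounds its mean. The proof needs neither exponential moments nor identifiability, treats discrete and continuous distributions together, and gives optimality among all tests.
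\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and notations}

Let $(X_1,Y_1),\ldots,(X_n,Y_n)$ be i.i.d. with distribution $\P$ on a product $\Om$ of measurable spaces, and let $\P^\perp:=\P_1\otimes\P_2$ be the product of the margins of $\P$. The dependence between the two components can be measured by the Kullback-Leibler mutual information (KL-MI)
\[
I_{KL}(\P):=\K(\P,\P^\perp)=\int\log\frac{\der\P}{\der\P^\perp}\,\der\P,
\]
or by any other $\varphi$-divergence between $\P$ and $\P^\perp$. Keziou and Regnault \cite{KR} estimate these quantities within a parametric model for the ratio $\der\P/\der\P^\perp$, and use the estimates to test
\[
\mathcal{H}_0:\ \P=\P^\perp\quad\text{against}\quad\mathcal{H}_1:\ \P\neq\P^\perp .
\]
Their main result \cite[Theorem 4.2]{KR} is that, at every alternative of the model, the KL-MI test is the most efficient of these tests in Bahadur's sense.

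The argument of \cite{KR}, which is the only one we know for this theorem, seeks the exact large deviation rate of every competing statistic. It uses an extension of Sanov's theorem to strong topologies \cite{ES}, the contraction principle, a perturbation argument for the right-continuity of the rate function, and a uniform law of large numbers. The present paper replaces these tools by one finite-sample inequality, Proposition~\ref{PropBracket}, whose proof takes a few lines. Besides it, we use only a finite covering of the parameter space, the inequalities of Markov and Chebyshev, and the ordinary law of large numbers.

The general plan is the one used by Bahadur \cite{Bah} for likelihood ratio statistics: bound the null tail of one statistic, then show that no test can do better. The second step is the classical converse part of Stein's lemma; see \cite{Che} and, for exact slopes, \cite{Rag,BR}. The covering argument goes back to Wald \cite{Wald}. What prevents a direct use of this plan is that the dual criterion is not a log-likelihood ratio, since it contains a sum over all pairs $(X_i,Y_j)$. We handle this sum by conditioning on the $Y_j$. The closest earlier result is due to Turner, Ly and Gr\"unwald \cite[Theorem 1]{TLG}. They show that the likelihood of several groups, divided by the likelihood under the average density, has mean at most one whenever all groups have the same distribution. The case $u=\ell$ of Proposition~\ref{PropBracket} is a variant of their inequality, with $n$ groups of size one. Our contribution is to apply this idea to the dual criterion, and to extend it to brackets $\ell\le u$ which are small only in $L^1$.

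Among related works, see \cite{Hoe} for the optimality of likelihood ratio tests on finite spaces, \cite{GLR} for rank tests of independence with best exact slope, and \cite{BD} for the Bahadur efficiency of an $L^1$ test. Ramdas \cite{Ram} constructs two-sample betting tests with optimal slope, and announces a companion paper on independence, which we have not seen.

Section~\ref{SecModel} recalls the estimates. Section~\ref{SecProp} states the properties of the KL-MI estimate that we need, and Section~\ref{SecBah} states the optimality theorem. Section~\ref{SecConc} discusses the large deviation principle of \cite{KR}. The proofs are gathered in the Appendix. For a distribution $R$ on $\Om$, we write $R(\cdot)$ and $\E_R$ for probabilities and expectations when the sample is drawn from $R$. We set $\log 0:=-\infty$.

\section{$\varphi$-mutual informations, model and dual estimates}\label{SecModel}

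\subsection{The semiparametric model}
Given measurable functions $h_\theta:\Om\to[0,\infty)$, $\theta\in\Theta\subset\R^{1+d}$, let $\cM_\Theta$ be the set of distributions $P$ such that $\der P/\der P^\perp=h_\theta$ for some $\theta\in\Theta$. Throughout, $\P\in\cM_\Theta$ and $\der\P/\der\P^\perp=h_{\theta_T}$. We make two assumptions.
\begin{itemize}
\item[(B.1)] $\Theta$ is compact, and $\theta\mapsto h_\theta(x,y)$ is continuous for every $(x,y)$;
\item[(B.2)] the envelope $H:=\sup_{\theta\in\Theta}h_\theta$ satisfies $\int H^2\,\der\P^\perp<\infty$.
\end{itemize}
By continuity, the suprema and infima in $\theta$ used in the proofs can be taken over countable sets, so they are measurable.

\subsection{The dual estimates}
Let $\varphi$ be a convex function defining a divergence, as in \cite{KR}, and let $\varphi^*$ be its convex conjugate. The $\varphi$-mutual information is $\int\varphi(\der\P/\der\P^\perp)\,\der\P^\perp$. Its estimate in \cite{KR}, which comes from the dual representation of \cite{Kez,BK}, is
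\[
\hI_\varphi:=\sup_{\theta\in\Theta}\Big\{\frac1n\sum_{i=1}^n\varphi'\big(h_\theta(X_i,Y_i)\big)-\frac1{n^2}\sum_{i,j=1}^n\varphi^*\big(\varphi'(h_\theta(X_i,Y_j))\big)\Big\}.
\]
The $\chi^2$ case is $\varphi_2(x):=(x-1)^2/2$, and the KL case is $\varphi_1(x):=x\log x-x+1$. In the latter, $\hI_{KL}:=\hI_{\varphi_1}=\sup_{\theta\in\Theta}M_n(\theta)$ with
\begin{equation}\label{EqMn}
M_n(\theta):=\frac1n\sum_{i=1}^n\log h_\theta(X_i,Y_i)-\frac1{n^2}\sum_{i,j=1}^n\big(h_\theta(X_i,Y_j)-1\big).
\end{equation}

\begin{remark}\label{RemHyp}
Each of the two sets of hypotheses of \cite[Theorem 4.2]{KR} implies (B.1-2). Indeed, (B.1) is their (A.5) together with their standing continuity assumption. In the first set, (B.2) is their (A.7) for $\varphi_1$. In the second set, $\Om$ is finite by (A.12.a), and (B.2) follows from (B.1). Their other conditions are not used here.
\end{remark}

\section{Properties of the KL-MI estimate}\label{SecProp}

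\subsection{An exponential bound under independence}
For a function $h$ on $\Om$, put
\[
\overline h(x):=\frac1n\sum_{j=1}^nh(x,Y_j).
\]
Grouping the double sum in (\ref{EqMn}) according to $i$ gives
\begin{equation}\label{EqProd}
e^{nM_n(\theta)}=\prod_{i=1}^nh_\theta(X_i,Y_i)\,e^{1-\overline{h}_\theta(X_i)}.
\end{equation}
Under independence, and given $Y_1,\ldots,Y_n$, these $n$ factors are independent. This leads to the following inequality.

\begin{proposition}\label{PropBracket}
Let $R=R_1\otimes R_2$ be a product distribution, and let $0\le\ell\le u$ be measurable real-valued functions on $\Om$. Then, for all $n\ge1$,
\[
\E_R\prod_{i=1}^nu(X_i,Y_i)\,e^{1-\overline\ell(X_i)}\ \le\ \Big(1+e^2\int(u-\ell)\,\der R\Big)^n.
\]
\end{proposition}

Taking $u=\ell=h_\theta$ shows that $e^{nM_n(\theta)}$ has mean at most one under $\mathcal H_0$, like a likelihood ratio. The general case takes care of the supremum over $\theta$.

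\begin{proposition}\label{PropTail}
Assume (B.1-2). For every $\eps>0$ there is an integer $N_\eps$ such that
\[
\P^\perp\big(\hI_{KL}\ge t\big)\le N_\eps\,e^{-n(t-\eps)}\qquad\text{for all }n\ge1\text{ and }t\in\R.
\]
\end{proposition}

\subsection{Behavior under the alternative}
Here a lower bound on $\hI_{KL}$ is enough, so that only the point $\theta_T$ matters. Let $L_n:=\prod_{i=1}^nh_{\theta_T}(X_i,Y_i)$ be the likelihood ratio of $\P$ to $\P^\perp$.

\begin{proposition}\label{PropLLN}
Assume (B.1-2). Then $I_{KL}(\P)$ is finite and, under $\P$, both $n^{-1}\log L_n$ and $M_n(\theta_T)$ converge to it in probability. In particular, $\P\big(\hI_{KL}>I_{KL}(\P)-\eps\big)\to1$ for every $\eps>0$.
\end{proposition}

\section{Bahadur asymptotic efficiency}\label{SecBah}

Fix an alternative $\P\neq\P^\perp$. As in \cite[Section 4]{KR}, levels are computed under $\P^\perp$; see also Remark~\ref{RemComp}. The $\hI_\varphi$-based test of level $\alpha$ thus rejects $\mathcal H_0$ when $\hI_\varphi$ exceeds the critical value
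\[
\inf\big\{b:\ \P^\perp(\hI_\varphi>b)\le\alpha\big\}.
\]
Let $n_\varphi(\alpha,\gamma,\P)$ be the smallest sample size at which this test has power at least $\gamma$ at $\P$, and write $n_{KL}$ for $n_{\varphi_1}$. The Bahadur efficiency of the KL-MI test relative to the $\hI_\varphi$-based test is the limit of $n_\varphi/n_{KL}$ as $\alpha\to0$, when it exists. Finally, let $n_*(\alpha,\gamma,\P)$ be the smallest sample size at which some test of level $\alpha$, possibly randomized, has power at least $\gamma$ at $\P$.

\begin{theorem}\label{ThmMain}
Let $\P\in\cM_\Theta$ with $\P\neq\P^\perp$, and assume (B.1-2). Then, for every $\gamma\in(0,1)$,
\begin{equation}\label{EqMain}
\lim_{\alpha\to0}\frac{n_{KL}(\alpha,\gamma,\P)}{\log(1/\alpha)}=\lim_{\alpha\to0}\frac{n_*(\alpha,\gamma,\P)}{\log(1/\alpha)}=\frac1{I_{KL}(\P)}.
\end{equation}
Consequently, for every $\varphi$,
\[
\liminf_{\alpha\to0}\frac{n_\varphi(\alpha,\gamma,\P)}{n_{KL}(\alpha,\gamma,\P)}\ge1,
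\]
and the same holds for any other competitor, such as the classical $\chi^2$ test. The KL-MI test is therefore the most efficient in Bahadur's sense at every such alternative.
\end{theorem}

By Remark~\ref{RemHyp}, this contains both cases of \cite[Theorem 4.2]{KR}.

\begin{remark}
The result can also be expressed through slopes. Write $I:=I_{KL}(\P)$. For a statistic $T_n$, let $\pi_n:=G_n(T_n)$ be its $p$-value, where $G_n(t):=\P^\perp(T_n\ge t)$. Since $\P^\perp(\pi_n\le s)\le s$ for all $s\ge0$, inequality (\ref{EqStein}) of the Appendix gives $\P(\pi_n\le e^{-n(I+2\eps)})\to0$. For $T_n=\hI_{KL}$, Propositions~\ref{PropTail} and~\ref{PropLLN} give $\P(\pi_n\le N_\eps e^{-n(I-2\eps)})\to1$. Hence $-n^{-1}\log\pi_n\to I$ in probability for the KL-MI test, and no statistic has a larger slope.
\end{remark}

\begin{remark}\label{RemComp}
Suppose that $\theta\mapsto h_\theta$ is continuous for the uniform distance, as it is when $\Om$ is finite. The brackets in the proof of Proposition~\ref{PropTail} can then be chosen with $u_k-\ell_k\le\eps/e^2$ everywhere, so the same $N_\eps$ serves all product distributions. In this case Theorem~\ref{ThmMain} also holds, with the same proof, when the level is the supremum over the whole of $\mathcal H_0$.
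\end{remark}

\begin{example}
Let $\P$ be centered bivariate Gaussian, with variances $\sigma^2$ and correlation $\rho$, $0<|\rho|<1$, and let $h_\theta(x,y)=\exp\{\beta_0+\beta_1(x^2+y^2)+\beta_2xy\}$. The exponential moment condition (A.10) of \cite{KR} fails for this model, and optimality is suggested there by simulations. Since $|xy|\le(x^2+y^2)/2$, condition (B.2) holds for every compact subset $\Theta$ of the open set $\{2\beta_1+|\beta_2|<1/(2\sigma^2)\}$. This open set contains $\theta_T$, at which $2\beta_1+|\beta_2|=|\rho|/(\sigma^2(1+|\rho|))$. Theorem~\ref{ThmMain} applies to every such $\Theta$ containing $\theta_T$.
\end{example}

\section{Concluding remarks and discussion}\label{SecConc}

The optimality of the KL-MI test comes from the product form (\ref{EqProd}), and requires no information on the competing statistics. In particular, we have neither used nor reproved the intermediate result \cite[Theorem 4.1]{KR}. It asserts that, for $c>0$, $-n^{-1}\log\P^\perp(\hI_\varphi>c)$ converges to
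\[
e_\varphi(c):=\inf\big\{\K(Q,\P^\perp):\ \mathcal D_\varphi(Q,Q^\perp)\ge c\big\},
\]
where
\[
\mathcal D_\varphi(Q,Q^\perp):=\sup_{\theta\in\Theta}\Big\{\int\varphi'(h_\theta)\,\der Q-\int\varphi^*(\varphi'(h_\theta))\,\der Q^\perp\Big\}.
\]
There is a reason besides brevity to avoid this statement. Its proof takes $\mathcal D_\varphi$ to be continuous in $Q$, whereas a supremum of continuous functions is in general only lower semicontinuous. The next example shows that, outside the finite case, the statement needs stronger hypotheses. It plays no part in the proof of Theorem~\ref{ThmMain}.

\begin{example}\label{ExLDP}
Let $\P=\P^\perp$ be uniform on $(0,1]^2$. For $\theta=(a,t,v)\in[-1,1]^3$, let
\[
h_\theta(x,y):=e^{a+tx+vy}\big(1+s_{t,v}(x,y)\big),
\]
where $s_{t,v}:=0$ for $t\le0$ and, for $t>0$,
\[
s_{t,v}(x,y):=\frac1t\Big(1-\frac{|x-t^5|+|y-v|}{r_t}\Big)_+,\qquad r_t:=t^5e^{-1/t^2}.
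\]
The hypotheses of \cite[Theorem 4.1(1)]{KR} hold for $\varphi_2$, and $e_{\varphi_2}(1/4)>0$. Yet $\P^\perp(\hI_{\varphi_2}>1/4)\ge n^{-6}$ for all large $n$.
\end{example}

\section{Appendix}

\noindent\textit{Proof of Proposition \ref{PropBracket}}.
Condition on $Y_1,\ldots,Y_n$. Then $\overline\ell$ is a fixed function, and the $X_i$ are i.i.d. with distribution $R_1$. Put
\[
a_i:=\int\ell(x,Y_i)\,e^{1-\overline\ell(x)}\,\der R_1(x),\qquad \Delta(y):=\int(u-\ell)(x,y)\,\der R_1(x).
\]
Since $t\le e^{t-1}$ for all real $t$,
\begin{equation}\label{EqSum}
\sum_{i=1}^na_i=n\int\overline\ell(x)\,e^{1-\overline\ell(x)}\,\der R_1(x)\le n.
\end{equation}
The conditional mean of the $i$-th factor is
\[
\int u(x,Y_i)\,e^{1-\overline\ell(x)}\,\der R_1(x)\ \le\ a_i+e\,\Delta(Y_i)\ \le\ e^{a_i-1}\big(1+e^2\Delta(Y_i)\big),
\]
where we used $\overline\ell\ge0$, and then $a_i\le e^{a_i-1}$ and $1\le e^{a_i}$. The factors are conditionally independent, so by (\ref{EqSum}) their product has conditional mean at most $\prod_{i}(1+e^2\Delta(Y_i))$. As the $Y_i$ are i.i.d., the mean of this last product is $(1+e^2\int(u-\ell)\,\der R)^n$. \cqfd

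\bigskip
\noindent\textit{Proof of Proposition \ref{PropTail}}.
Fix $\theta\in\Theta$, and let $u$ and $\ell$ be the supremum and the infimum of $h_{\theta'}$ over an open ball of $\Theta$ centered at $\theta$. As the radius tends to zero, $u-\ell\to0$ pointwise, and $0\le u-\ell\le H$. By dominated convergence, $\int(u-\ell)\,\der\P^\perp\le\eps/e^2$ for some radius. Cover the compact set $\Theta$ by finitely many such balls, with brackets $\ell_k\le u_k$, $k=1,\ldots,N_\eps$. By (\ref{EqProd}),
\[
e^{n\hI_{KL}}\le\sum_{k=1}^{N_\eps}\ \prod_{i=1}^nu_k(X_i,Y_i)\,e^{1-\overline\ell_k(X_i)}.
\]
Proposition~\ref{PropBracket} gives $\E_{\P^\perp}e^{n\hI_{KL}}\le N_\eps(1+\eps)^n\le N_\eps e^{n\eps}$. The claim follows from Markov's inequality. \cqfd

\bigskip
\noindent\textit{Proof of Proposition \ref{PropLLN}}.
Write $h:=h_{\theta_T}$ and $c:=\int h\,\der\P=\int h^2\,\der\P^\perp<\infty$. We have $\int|\log h|\,\der\P=\int h|\log h|\,\der\P^\perp\le c+1$. So $I_{KL}(\P)$ is finite, and $n^{-1}\log L_n\to I_{KL}(\P)$ by the law of large numbers.

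By (\ref{EqMn}), it remains to show that $n^{-2}\sum_{i,j}W_{ij}\to0$ in probability, where $W_{ij}:=h(X_i,Y_j)-1$. For the diagonal terms, $\E_\P|n^{-2}\sum_iW_{ii}|\le(c+1)/n$. For $i\ne j$, the pair $(X_i,Y_j)$ has distribution $\P^\perp$, so $W_{ij}$ is centered with variance at most $c$. It is independent of $W_{kl}$ unless $\{k,l\}$ meets $\{i,j\}$, which happens for at most $4n$ pairs $(k,l)$. Hence $\E_\P(n^{-2}\sum_{i\ne j}W_{ij})^2\le4c/n$. The last assertion follows from $\hI_{KL}\ge M_n(\theta_T)$. \cqfd

\bigskip
\noindent\textit{Proof of Theorem \ref{ThmMain}}.
Write $I:=I_{KL}(\P)$, which is positive because $\P\ne\P^\perp$, and fix $\eps\in(0,I/2)$.

Let $n\ge\log(N_\eps/\alpha)/(I-2\eps)$. Proposition~\ref{PropTail} gives $\P^\perp(\hI_{KL}>I-\eps)\le\alpha$, so the critical value of the KL-MI test is at most $I-\eps$. Its power is then at least $\P(\hI_{KL}>I-\eps)$. By Proposition~\ref{PropLLN}, once $\alpha$ is small enough, this exceeds $\gamma$ for all such $n$.

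Conversely, let $\psi$ be any test based on $m$ observations, that is, a measurable function of them with values in $[0,1]$. Splitting according to the size of the likelihood ratio $L_m$ gives
\begin{equation}\label{EqStein}
\E_\P\psi\ \le\ e^{m(I+\eps)}\,\E_{\P^\perp}\psi+\P\big(L_m>e^{m(I+\eps)}\big).
\end{equation}
The last term does not depend on $\psi$, and tends to zero as $m\to\infty$ by Proposition~\ref{PropLLN}. Take $m:=\lfloor\log(1/\alpha)/(I+2\eps)\rfloor$. If $\psi$ has level $\alpha$, the first term on the right is at most $e^{-m\eps}$. So, for small $\alpha$, no test of level $\alpha$ based on $m$ observations has power $\gamma$ or more. This includes the tests based on fewer observations, since $\psi$ may ignore some of them.

We have shown that, for all small $\alpha$,
\[
\frac{\log(1/\alpha)}{I+2\eps}\ \le\ n_*(\alpha,\gamma,\P)\ \le\ n_{KL}(\alpha,\gamma,\P)\ \le\ \frac{\log(N_\eps/\alpha)}{I-2\eps}+1.
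\]
Dividing by $\log(1/\alpha)$, and letting $\alpha\to0$ and then $\eps\to0$, we obtain (\ref{EqMain}). The other assertions follow because every competitor needs at least $n_*$ observations. \cqfd

\bigskip
\noindent\textit{Details of Example \ref{ExLDP}}.
For $\varphi_2$ we have $\varphi'(h)=h-1$ and $\varphi^*(\varphi'(h))=(h^2-1)/2$. We first check the conditions of \cite{KR}. Conditions (A.2) and (A.5) are clear, and (A.10) holds because each $h_\theta$ is bounded. The bump $s_{t,v}$ vanishes unless $x<2t^5$. Hence $h_\theta(x,y)$ is continuous in $\theta$, also at $t=0$, and $H\le e^3(1+(2/x)^{1/5})\in L^4(\P^\perp)$, which gives (A.6-7). The supports of two bumps have total area at most $4e^{-2}<1$, and outside them the affine function $a+tx+vy$ identifies $\theta$, which gives (A.1). If $(t,v)\ne(0,0)$, then $tx+vy+\log(1+s_{t,v})$ is affine and nonconstant outside the bump, and strictly concave in $x$ inside it. Its level sets are therefore null, which gives (A.12.b).

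Next, $C:=\sup_\theta\int e^{h_\theta}\,\der\P^\perp$ is finite, since the bump has height $1/t$ and its support has area at most $2e^{-2/t^2}$. Choose $A>0$ with $Ce^{-A}\le1/8$. Let $\kappa:=\K(Q,\P^\perp)$, so that $\K(Q,Q^\perp)\le\kappa$. We use $(h^2-1)/2\ge h-1$, and split $h_\theta=\min(h_\theta,A)+(h_\theta-A)_+$. Apply Pinsker's inequality to the first part, and the entropy inequality $\int f\,\der Q\le\kappa+\log\int e^f\,\der\P^\perp$ to the second. This gives
\[
\mathcal D_{\varphi_2}(Q,Q^\perp)\le\sup_{\theta}\int h_\theta\,\der(Q-Q^\perp)\le A\sqrt{\kappa/2}+\kappa+1/8,
\]
whence $e_{\varphi_2}(1/4)>0$.

Finally, put $t:=X_1^{1/5}$ and $v:=Y_1$. For $n\ge2$, the event $\{1/n\le t\le2/n,\ v\le1/n\}$ has probability $31n^{-6}$. Given this event, with probability at least $1-4nr_{2/n}\to1$, no other $X_i$ is within $r_t$ of $X_1$ and no other $Y_j$ is within $r_t$ of $Y_1$. In that case take $\theta=(0,t,v)$. Uniformly, $h_\theta(X_i,Y_j)=1+O(1/n)$ for $(i,j)\ne(1,1)$, and $h_\theta(X_1,Y_1)=nw+O(1)$ with $w:=1/(nt)\in[1/2,1]$. Therefore
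\[
\hI_{\varphi_2}\ge w-w^2/2-O(1/n)\ge3/8-O(1/n),
\]
which exceeds $1/4$ for large $n$. \cqfd

\end{document}
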